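\documentclass[12pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\run}[2]{\mathsf{run}\ #1\ \mathsf{while}\ #2}
\newcommand{\Drain}{\mathsf{Drain}}
\newcommand{\Zero}{\mathsf{Zero}}
\newcommand{\Pulse}{\mathsf{Pulse}}
\newcommand{\Load}{\mathsf{Load}}
\newcommand{\Probe}{\mathsf{Probe}}
\newcommand{\Halve}{\mathsf{Halve}}

\title{Safety of Hybrid Systems Is Undecidable\\ on an Open Set of Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The classical undecidability proofs for hybrid systems rely on exact values of coefficients. This has suggested that verification might become decidable once a measure zero set of models is ignored. We show that it does not. We construct one switched affine plant on a compact cube and translate every counter machine into a finite-state event-triggered controller for it. For \emph{every} small perturbation of the plant's vector fields and sensors, and from \emph{every} initial state in a fixed open box, the closed loop is unsafe exactly when the machine halts. The permitted size of the perturbation does not depend on the machine. Hence every sound verification method fails on a whole open set of safe models, even if safety is required only for almost all initial states and almost all times. This consequence also holds for systems without Zeno executions. Finally, we obtain a single hybrid automaton on a compact space that remains computationally universal when all of its vector fields and switching surfaces are perturbed independently.
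\end{abstract}

\section{Introduction}

A \emph{hybrid system} couples a program with differential equations. Whether such a system stays in a safe region is undecidable \cite{AMP,HKPV}. The proofs store the memory of a machine in the digits of real variables, and they depend on coincidences: one derivative is exactly zero, or two clocks run at exactly the same speed. Models with such coincidences form a set of measure zero in the space of coefficients, and no manufacturing process will produce one.

Cordwell and Platzer \cite{CP} argue that verification should disregard what happens on sets of measure zero. They carry this out for sets of times, propose doing so for sets of states, and point to possible computational gains. The largest gain one could hope for is that undecidability itself is confined to a set of measure zero. That real systems escape undecidability is a folklore conjecture in verification (see \cite{AB,BB}). In dynamics, Moore \cite{Moore} conjectured that no finite-dimensional system capable of universal computation is stable under perturbation or generic.

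This paper shows that undecidability in hybrid systems occupies an open set. There is a neighborhood of a fixed affine plant, on a compact state space, in which every plant can be programmed to run every counter machine. The controller is finite, reads only the signs of nine sensors, and does not know which plant it is attached to. The perturbation may be nonlinear and may couple every variable to every other. Safe and unsafe outcomes differ by a fixed distance, so ignoring null sets of times, of initial states, and of coefficients does not help, even in combination.

A simple example guides the construction. Consider a tank whose level $w$ should store a number. The model says $w'=0$, but the real tank leaks at an unknown rate $\eta$, which ruins all but boundedly many digits. Now add a trim valve $z$, so that $w'=z+\eta$. However $\eta$ is perturbed, some setting of the valve cancels it. The controller can find out which way to turn the valve by bringing the level to the threshold of a sensor and watching where it goes. The valve drifts too, so no setting stays correct. But over a short time $r$ it drifts by only $O(r)$, and so the level moves by only $O(r^2)$. A number of size $r$ can therefore be kept for time $r$ with about $\log(1/r)$ correct digits. Our controller alternates between trimming and computing at smaller and smaller scales, and it abandons each computation before the digits run out.

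\section{Related Work}

Safety can be certified algorithmically for bounded systems that remain safe under \emph{noise} \cite{Fraenzle,AB,BGH,BB} or under similar relaxations of their constraints \cite{Ratschan}. Noise may act anew at every step, and it leaves only finitely many distinguishable states. These results do not say how common such robust systems are. We study a different uncertainty: the physical laws are unknown, but fixed. Corollary~\ref{cor:verifier} shows that safe systems out of reach of all such certificates fill an open set. The same limit applies to deductive methods, which are complete for open properties of compact initial value problems \cite{PQ} and for robust reachability of hybrid programs \cite{AP}.

The closest negative results leave either the model exact or the state space unbounded. Henzinger and Raskin \cite{HR} prove undecidability when nearby trajectories cannot be distinguished, and Bouyer et al.\ \cite{Bouyer} prove it when delays are random. In both cases the automaton itself is not perturbed. Gra\c{c}a, Campagnolo, and Buescu \cite{GCB} and Gra\c{c}a and Zhong \cite{GZ} do allow perturbed dynamics, but use an unbounded space to keep configurations apart.

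On compact spaces, Cardona, Miranda, and Peralta-Salas \cite{CMP} construct analytic universal systems, which refutes another conjecture of Moore. Cotler and Rezchikov \cite{CR} prove that Axiom~A diffeomorphisms are not universal in their sense, and conjecture the same for generic diffeomorphisms. We know of no earlier open set of universal systems on a compact finite-dimensional space.

Two ingredients of our proof have precedents. Computing at geometrically shrinking scales is familiar from Asarin and Maler \cite{AM}. Using extra dimensions to make a degenerate local situation persistent is in the spirit of Kupka's theorem on the Fuller phenomenon \cite{Kupka}.

\section{Plants and Controllers}

\subsection{Syntax}

Let $K=[-1,1]^n$, and let $|\cdot|$ be the maximum norm.

\begin{definition}
A \emph{plant} consists of finitely many Lipschitz vector fields $f_m:K\to\R^n$, its \emph{modes}, and finitely many functions $g_w:K\to\R$ with Lipschitz gradients, its \emph{sensors}. It is \emph{affine} if all of these are affine with rational coefficients.
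\end{definition}

\begin{definition}
A \emph{controller} is a finite flowchart whose nodes are instructions
\[
\run{m}{\sigma g_w>0}\quad(\sigma=\pm1),\qquad \mathsf{if}\ g_w>0,\qquad \mathsf{run}\ m\ \mathsf{forever},
\]
with one, two, and no successors, respectively. It is \emph{simple} if no mode occurs in two instructions.
\end{definition}

A controller refers to modes and sensors by name, so it can be attached to different plants.

\subsection{Semantics}

The first instruction follows $x'=f_m(x)$ until $g_w(x)=0$, and does nothing if $\sigma g_w(x)\le0$ initially. The second branches without taking time. The third follows $x'=f_m(x)$ indefinitely. There are no resets. A plant, a controller, and an initial state determine one \emph{execution}. None of our executions reaches the boundary of $K$. An execution with infinitely many instructions in finite time is \emph{Zeno}; as usual, it consists of the states reached after finitely many instructions.

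Throughout, the safety condition is $|x|<1/2$. It will either hold or fail with a margin.

\begin{definition}
An execution is \emph{quiet} if $|x|\le1/4$ throughout. It \emph{escapes} if it has finitely many instructions, is defined for all times $t\ge0$, and satisfies $|x(t)|>2/3$ for all $t\ge4$.
\end{definition}

For polynomial plants, our closed loops are hybrid programs in the sense of \cite{CP}. The flowchart becomes a loop with a program counter. In all our uses $\sigma g_w$ has negative derivative, so the first instruction is
\[
?(\sigma g_w\le0)\ \cup\ \bigl(?(\sigma g_w>0);\ \{x'=f_m(x)\ \&\ \sigma g_w\ge0\};\ ?(g_w=0)\bigr).
\]
Quiet executions are safe everywhere, while escaping executions violate even the time almost everywhere property $\Box_{\mathrm{tae}}\,|x|<1/2$.

\subsection{Perturbations}

For a function $\phi$ on $K$, let $\|\phi\|$ be the sum of $\sup|\phi|$ and the Lipschitz constant of $\phi$.

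\begin{definition}
A plant $(f_m,g_w)$ is an \emph{$\eps$-perturbation} of $(f^0_m,g^0_w)$ if $\|f_m-f_m^0\|$, $\|g_w-g_w^0\|$, and $\|\nabla g_w-\nabla g_w^0\|$ are less than $\eps$ for all $m$ and $w$.
\end{definition}

This includes all sufficiently $C^1$-small changes of the vector fields together with $C^2$-small changes of the sensors. With a simple controller, the closed loop is a hybrid automaton with one location per mode, so each location's vector field is perturbed independently.

\section{Main Results}

A \emph{two-counter machine} is a finite program whose instructions increment a counter, or test a counter and decrement it if it is nonzero, or halt. It starts with counters $(0,0)$, or with $(j,0)$ when given input $j$. Halting from $(0,0)$ is complete for the recursively enumerable sets, and so is the set of halting inputs of a suitable fixed, \emph{universal} machine \cite{Minsky}.

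\begin{theorem}\label{thm:main}
There are an affine plant $P^0$ with $n=54$ and nine sensors, a rational $\eps>0$, a nonempty open rational box $I\subset K$, and a computable map $M\mapsto C_M$ from two-counter machines to controllers, with the following property. For every $\eps$-perturbation of $P^0$ and every initial state in $I$, the execution of $C_M$ escapes if $M$ halts and is quiet otherwise. If $M$ halts after $N\ge1$ steps, the execution has $O(N^2)$ instructions.
\end{theorem}

In particular, each single plant in this neighborhood has an undecidable controller verification problem. The quiet executions in Theorem~\ref{thm:main} are Zeno, but undecidability does not depend on this.

\begin{theorem}\label{thm:nonzeno}
For the same $P^0$ and $\eps$, there are an open rational box $J$ and a computable map $M\mapsto C'_M$ with the following property. For every $\eps$-perturbation of $P^0$, every execution of $C'_M$ from $J$ has finitely many instructions and is defined for all $t\ge0$. If $M$ does not halt, all these executions are quiet. If $M$ halts, those from some nonempty open subset of $J$ escape.
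\end{theorem}

We can also fix the entire system and place the input in the initial state.

\begin{theorem}\label{thm:fixed}
For every two-counter machine $M$ there are an affine plant $P^1$, a simple controller $C$, and numbers $\eps_1>0$ and $j_0$ with the following property. For every $\eps_1$-perturbation $P$ of $P^1$ and every integer $j\ge j_0$, there is a nonempty open set $I_j(P)$ from which all executions escape if $M$ halts on input $j$, and all are quiet otherwise. The set $I_j(P)$ is defined by polynomial inequalities in $x$, $g_w(x)$, and $\nabla g_w(x)\cdot f_m(x)$. These inequalities are computable from $j$ and do not depend on $P$.
\end{theorem}

To state the consequence for verification, fix a degree $D\ge1$. Consider the plants that have the same names as $P^0$ and are polynomial of degree at most $D$, and identify them with their real coefficient vectors. Let $\mathcal U$ be an open rational box around $P^0$ in this space that consists of $\eps$-perturbations.

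\begin{definition}
A \emph{verifier} is an algorithm that takes a controller and a box of initial states and enumerates formulas of real arithmetic. A plant is \emph{certified} if its coefficient vector satisfies one of them. The verifier is \emph{sound} if, for every certified plant, almost every initial state in the box has an execution that is safe at almost all times. It is \emph{almost sound} if this holds for almost every certified plant.
\end{definition}

\begin{corollary}\label{cor:verifier}
For every sound verifier there is a controller such that all executions from $I$ of all plants in $\mathcal U$ are quiet, yet no plant in $\mathcal U$ is certified. For every almost sound verifier there is such a controller for which only a null subset of $\mathcal U$ is certified. Both statements also hold with $J$ in place of $I$ and a controller without Zeno executions from $J$.
\end{corollary}

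\begin{proof}
Let $A$ be the set of machines $M$ for which the verifier, given $C_M$ and $I$, certifies some plant in $\mathcal U$. Since real arithmetic is decidable \cite{Tarski}, $A$ is recursively enumerable. By soundness and Theorem~\ref{thm:main}, no machine in $A$ halts. The nonhalting machines are not recursively enumerable, so one of them lies outside $A$. Its controller has the required property.

For an almost sound verifier, let $A$ instead contain the machines for which some enumerated formula defines a set with an interior point in $\mathcal U$. The same argument applies, because a semialgebraic set has positive measure exactly when it has nonempty interior. For the last statement, use Theorem~\ref{thm:nonzeno}.
\end{proof}

\section{Discussion}

\paragraph{Impact on Verification.}
Our notion of verifier is broad. A numerical algorithm that reads the coefficients to increasing precision is a verifier, since each accepting computation certifies a box. So is any effective proof calculus, through the arithmetic assumptions on symbolic coefficients under which it proves safety. So is a search through all templates for semialgebraic inductive invariants, since invariance is definable in real arithmetic \cite{LZZ}. By Corollary~\ref{cor:verifier}, none of these succeeds on almost all safe models, or even on a dense set of them.

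\paragraph{Moore's Conjecture.}
For a universal $M$, Theorem~\ref{thm:fixed} gives an open set of universal hybrid automata on a compact space. Thus the conjecture fails for hybrid systems when stability means that universality persists. We do not claim that nearby automata are topologically conjugate, and we do not settle the conjecture for smooth systems.

\paragraph{What Is Not Perturbed?}
We keep the usual idealizations of event-triggered models. The controller reacts without delay, switching does not displace the state, and there is no minimum time between switches. A sensor is one device, so it is the same perturbed function wherever the controller consults it. Our proof uses all of these assumptions.

\section{The Construction and Its Properties}\label{sec:construction}

The controller works in rounds. Each round \emph{calibrates} the plant at a scale $r$, runs a \emph{trial} that simulates $M$ from the beginning, and then halves $r$. We give the construction here and prove its two main lemmas in Appendices~\ref{app:cal} and~\ref{app:trial}.

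\subsection{The Nominal Plant}

Nine coordinates are \emph{registers}, and each register $w$ has the sensor $g^0_w(x)=x_w$. Two registers $c,d$ form an hourglass. The other $k=7$ are the \emph{work registers}: a ring $y_0,y_1,y_2,y_3$, a comparator $s$, and two \emph{fuse registers} $h_0,h_1$. There are nine \emph{core modes}. Each core mode $m$ empties a \emph{source} register $w_m$:
\begin{center}
\begin{tabular}{lll}
mode & source & rates\\ \hline
$T_0$ & $y_0$ & $y_0'=-1,\quad y_1'=1/2$\\
$T_0^*$ & $y_0$ & $y_0'=-1,\quad y_1'=1/32$\\
$T_1$ & $y_1$ & $y_1'=-1,\quad y_2'=1/2,\quad s'=-1/4$\\
$T_2$ & $y_2$ & $y_2'=-1,\quad y_3'=1/2,\quad s'=1/16$\\
$T_3$ & $y_3$ & $y_3'=-1,\quad y_0'=1/2$\\
$S_+$ & $s$ & $s'=-1$\\
$S_-$ & $s$ & $s'=1$\\
$F_{il}$ ($i\ne l$) & $h_i$ & $h_i'=-1,\quad h_l'=1/32$
\end{tabular}
\end{center}
Put $\sigma_m=-1$ for $m=S_-$ and $\sigma_m=1$ otherwise.

A pair $p=(m,w)$ of a core mode and a work register with no rate in the table is a \emph{leak}. There are $63-18=45$ leaks. Each leak $p$ has its own coordinate $z_p$, without a sensor, and mode $m$ contains the equation $w'=z_p$. This gives $n=54$. The coordinates $c$, $d$, and $z_p$ are constant in all core modes.

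Write $e_w$ and $e_p$ for the coordinate vectors. The \emph{auxiliary modes} are the constant vector fields with entries in $\{0,\pm1,1/2\}$, at most three of them nonzero. We name each by its nominal value. Finally, the mode \emph{rest} is $x'=-x$, and the mode \emph{alarm} is $x'=\frac34e_c-x$. This completes $P^0$.

\subsection{Readings}\label{sec:readings}

Let $\delta>0$ be a small rational, and set
\[
\eps=\delta^4,\qquad I=\{x:|x-\delta^3e_c|<\delta^4\},\qquad \Omega=\{x:|x|<\delta^2\}.
\]
In the estimates below, constants hidden by $O(\cdot)$ depend only on the nominal plant. They do not depend on $\delta$, the perturbation, the scale, or $M$. We impose finitely many upper bounds on $\delta$ in terms of these constants.

Fix an $\eps$-perturbation. In mode $m$, sensor $w$ changes at the rate
\[
a_{mw}(x)=\nabla g_w(x)\cdot f_m(x).
\]
For a leak $p=(m,w)$ we call $a_p=a_{mw}$ its \emph{leak rate}. Define $\Phi:K\to\R^n$ by $\Phi_w=g_w$ for registers and $\Phi_p=a_p$ for leaks. For the nominal plant, $\Phi$ is the identity. \emph{From now on, the name of a register stands for its reading $g_w(x)$.}

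\begin{lemma}\label{lem:read}
The following hold.
\begin{enumerate}
\item Each $a_{mw}$ differs from its nominal version by $O(\delta^4)$ in the norm $\|\cdot\|$, and $\|\Phi-\mathrm{id}\|=O(\delta^4)$.
\item While $x\in\Omega$ follows a core or auxiliary mode $m$ for time $\tau$, the change of $\Phi(x)$ differs from $\tau f_m^0(0)$ by at most $\delta\tau$.
\item $\Phi$ has a continuous inverse on $\{\xi:|\xi|\le\delta^2/2\}$, with values in $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 follows from $\|\phi\psi\|\le\|\phi\|\,\|\psi\|$. In part 2, $x$ changes by $\tau f_m^0(0)+O(\delta^2\tau)$, and $\Phi(x)-x$ changes by $O(\delta^4\tau)$. For part 3, the map $x\mapsto\xi-(\Phi(x)-x)$ is a contraction of $K$ into $\Omega$, and its fixed point depends continuously on $\xi$.
\end{proof}

All our executions start with $|x|=O(\delta^3)$. We will show that, as long as they remain in $\Omega$, they spend total time $O(\delta^3)$ in core and auxiliary modes. Since speeds are $O(1)$, they cannot leave $\Omega$ in these modes. So part 2 is always available.

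The modes rest and alarm will only be run forever, starting in $\Omega$ before time $1$. They have the form $x'=x^\infty-x+\eta(x)$ with $|\eta|<\eps$. After time $t$ in such a mode, $|x-(1-e^{-t})x^\infty|\le\delta^2+\eps$. Hence an execution escapes if it \emph{raises the alarm} by entering that mode, and it is quiet otherwise.

\subsection{Calibration}

We use the following macros. Here $w$ is a register, $e$ is plus or minus a coordinate vector other than $e_c,e_d$, and $m$ is a core mode.
\begin{align*}
\Drain(m)&:\quad \run{m}{\sigma_mw_m>0}\\
\Zero(w)&:\quad \run{(-e_w)}{w>0};\quad \run{e_w}{-w>0}\\
\Pulse(e)&:\quad \run{(e-e_c+e_d)}{c>0};\quad \run{(e_c-e_d)}{d>0}\\
\Halve&:\quad \run{(-e_c+\tfrac12e_d)}{c>0};\quad \run{(e_c-e_d)}{d>0}\\
\Load(w,\sigma)&:\quad \Zero(w);\ \Pulse(\sigma e_w)\\
\Probe(m,w)&:\quad \Load(w_m,\sigma_m);\ \Zero(w);\ \Drain(m);\ \mathsf{if}\ w>0
\end{align*}
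Let $B=3k$. \emph{Calibration} is the following program of fixed length, which does not depend on $M$.
\begin{enumerate}
\item $\Zero(d)$.
\item Treat each leak $p$ in turn. First repeat $B+2$ times: $\Probe(p)$, followed by $\Pulse(-e_p)$ if its answer is yes and by $\Pulse(e_p)$ otherwise. Then do $\Pulse(-e_p)$ twice.
\item $\Load(w,1)$ for every work register $w$, and then $\Zero(y_0)$.
\end{enumerate}

\begin{definition}
A state in $\Omega$ has \emph{scale} $r$ if $c=r\in(0,2\delta^3]$ and $|w|\le Br$ for all registers $w$. It is \emph{ready} if also $|a_p|\le Br$ for all leaks $p$.
\end{definition}

\begin{lemma}\label{lem:cal}
From a state of scale $r$, calibration takes time $O(r)$. It ends with $y_0=0$, with $d=O(\delta r)$, and with $c$ and all other work registers equal to $r+O(\delta r)$. If the probes of a leak $p$ give both answers, it ends with
\[
-3r-O(\delta r)\le a_p\le-r+O(\delta r).
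\]
If the initial state is ready, the probes of every leak give both answers.
\end{lemma}

When the probes of every leak give both answers, we call the final state \emph{calibrated at scale $r$}. Its leak rates are deliberately negative. They will limit the length of the trial.

\subsection{Trials}

Calibration controls only the rates that should be zero. The rates in the table remain unknown, so we cannot undo a multiplication by dividing. Instead, three values circulate around the ring, and the counters are stored in their ratios. Each value passes through the same modes, so the unknown gains cancel.

An \emph{operation} is $T_0$, $T_0^*$, $T_1$, $T_2$, or $T_3$, meaning $\Drain$ of that mode, or it is $S$, meaning $\Drain(S_+)$ if $s>0$ and $\Drain(S_-)$ otherwise. A \emph{shift} is the sequence
\[
T_3,\ S,\ T_2,\ T_1,\ T_0.
\]
A \emph{marked} shift has $T_0^*$ in place of $T_0$. The \emph{revolution} $R_{\mu_1\mu_2\mu_3}$ consists of three shifts, where $\mu_i=1$ if the $i$th is marked and $\mu_i=0$ otherwise. We translate $M$ as follows:
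\begin{center}
\begin{tabular}{llll}
& increment & decrement & test\\ \hline
first counter & $R_{001}$ & $R_{110}$ & $R_{000}$, read in the first shift\\
second counter & $R_{011}$ & $R_{100}$ & $R_{000}$, read in the third shift
\end{tabular}
\end{center}
A test declares the counter nonzero if $s>0$ directly after $T_1$ in the indicated shift. It completes its revolution in either case. The result is a finite graph whose nodes are halting nodes or are labeled by operations. Give each node $q$ a fuse index $\pi(q)$ that is $0$ at the start node and changes along every edge. With two fuse registers, this is achieved by taking an even and an odd copy of each node.

The \emph{trial} first does $\Drain(F_{i0})$ for each fuse index $i\ne0$, in increasing order. Then it walks through the graph from the start node. At a node $q$ it proceeds as follows.
\begin{enumerate}
\item If $q$ is halting, raise the alarm. Otherwise perform its operation and determine its successor $q'$.
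\item If $h_{\pi(q)}\le0$, end the trial. Otherwise do $\Drain(F_{\pi(q)\pi(q')})$.
\item If $h_{\pi(q')}\le0$, end the trial. Otherwise continue at $q'$.
\end{enumerate}
The fuse shrinks much faster than the values in the ring. The leaks therefore extinguish it before they can falsify a test.

\begin{lemma}\label{lem:trial}
There is a constant $E>0$ for which a trial started in a state calibrated at scale $r$ has the following properties.
\begin{enumerate}
\item It executes $O(\log(1/r))$ instructions and takes time $O(r)$ until it ends or raises the alarm.
\item During this time, $c=r+O(\delta r)$ and $d=O(\delta r)$, and all work registers and leak rates are at most $kr$ in absolute value.
\item It raises the alarm only if $M$ halts.
\item It raises the alarm if $M$ halts after $N$ steps and $Er<2^{-180N-1}$.
\end{enumerate}
\end{lemma}

\section{Proof of the Main Theorem}\label{sec:proof}

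\begin{proof}[Proof of Theorem~\ref{thm:main}]
The controller $C_M$ repeats the following round: calibration, trial, $\Halve$.

On $I$ we have $\Phi=\delta^3e_c+O(\delta^4)$, so the initial state is ready at a scale between $\delta^3/2$ and $2\delta^3$. Suppose that a round starts in a state that is ready at scale $r$. By Lemma~\ref{lem:cal}, its trial starts in a calibrated state, so Lemma~\ref{lem:trial} applies. If the trial ends without alarm, $\Halve$ takes time $O(r)$ and leaves $d=0$ and $c=r'$, where $r'=r/2+O(\delta r)$. All work registers and leak rates are then at most $kr+O(\delta r)\le Br'$ in absolute value. So the next round starts in a state that is ready at a scale $r'\in[r/3,2r/3]$.

The scales decrease geometrically and each round takes time $O(r)$. The total time in core and auxiliary modes is therefore $O(\delta^3)$, as required in Section~\ref{sec:readings}.

If $M$ does not halt, no trial raises the alarm, and the execution is quiet. If $M$ halts after $N$ steps, the alarm is raised at the latest when the scale satisfies $Er<2^{-180N-1}$, and the execution escapes. With $\delta$ now fixed, this takes $O(N)$ rounds of $O(N)$ instructions each.
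\end{proof}

Theorems~\ref{thm:nonzeno} and~\ref{thm:fixed} use the same lemmas. Their proofs are in Appendices~\ref{app:nonzeno} and~\ref{app:fixed}.

\section{Conclusions and Future Work}

A finite controller can extract unbounded precision from an imprecise plant, provided that the plant obeys fixed laws and can be switched quickly. Undecidability of safety therefore persists on an open set of models, and no semantics that only discards null sets of times, initial states, or coefficients can remove it.

It remains open whether safety is decidable for almost every plant when the controller is sampled at a fixed rate or must wait a fixed time between switches. The corresponding question for smooth systems is also open. We have made no effort to reduce the dimension, and it would be interesting to know the least one in which Theorem~\ref{thm:main} holds.

\appendix

\section{Correctness of Calibration}\label{app:cal}

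\begin{proof}[Proof of Lemma~\ref{lem:cal}]
By Lemma~\ref{lem:read}, each instruction $\run{m}{\sigma w>0}$ in our macros decreases $\sigma w$ at a speed within $\delta$ of $1$. Calibration has a fixed number of instructions. By induction over them, all registers stay $O(r)$, each instruction lasts a time $\tau=O(r)$, and it changes $\Phi$ by $\tau f_m^0(0)+O(\delta r)$.

After $\Zero(d)$ we have $c=r+O(\delta r)$ and $d=O(\delta r)$. Each later macro restores these relations. In particular, both halves of $\Pulse(e)$ last $r+O(\delta r)$, and together they add $re+O(\delta r)$ to $\Phi$. This proves the claims about time and registers. It also shows that $a_p$ changes by only $O(\delta r)$ outside the macros $\Pulse(\pm e_p)$.

Consider $\Probe(p)$ with $p=(m,w)$. Its instruction $\Drain(m)$ lasts $r+O(\delta r)>0$. It starts with $w=0$ exactly, so it ends with $w=\int a_p\,dt$. Hence the answer yes implies $a_p\ge-O(\delta r)$, and the answer no implies $a_p\le O(\delta r)$. A probe and the pulse after it therefore change $a_p$ to a value $a_p^+$ with
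\begin{equation}\label{eq:trim}
|a_p^+|\le\max(|a_p|-r,\ r)+O(\delta r).
\end{equation}

Suppose that two consecutive probes of $p$ give different answers. The values of $a_p$ at these probes have opposite signs up to an error $O(\delta r)$, and they differ by $r+O(\delta r)$. So $|a_p|\le r+O(\delta r)$ at the second probe. By~\eqref{eq:trim}, a bound of this form still holds after all $B+2$ repetitions. The two final pulses subtract $2r+O(\delta r)$, which gives the stated range.

Finally, suppose that $|a_p|\le Br$ initially. If all answers were yes, then $a_p\le Br-(B+1)r+O(\delta r)=-r+O(\delta r)$ at the last probe. This contradicts its answer. The case where all answers are no is symmetric.
\end{proof}

\section{Correctness of Trials}\label{app:trial}

We prove Lemma~\ref{lem:trial}. The proof works for any fixed number of fuse registers. It involves a parameter $\lambda\in(0,1]$ with
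\begin{equation}\label{eq:lambda}
r\le2\delta^3\lambda^3 .
\end{equation}
Here $\lambda=1$; a smaller value is used in Appendix~\ref{app:fixed}.

\subsection{Duration}

Let $v$ be the vector of readings of the work registers. Initially $\|v\|_1\le kr$. During $\Drain(m)$, the absolute value of the source decreases at rate at least $1-\delta$. The absolute values of the other work registers increase at total rate at most $3/4+k\delta$. So $\|v\|_1$ decreases at rate at least $1/8$, and the trial lasts at most $8kr$, however many instructions it executes.

In this time $c$, $d$, and the leak rates change by $O(\delta r)$. Thus, throughout the trial,
\begin{equation}\label{eq:leak}
-4r\le a_p\le-r/2\qquad\text{for every leak }p.
\end{equation}
This proves the time bound and part 2.

\subsection{The Ideal Trial}

Let $x^*$ be the state in which the trial starts. For a core mode $m$, define a vector $b_m$ indexed by the work registers: $b_{mw}=0$ if $(m,w)$ is a leak, and $b_{mw}=a_{mw}(x^*)$ otherwise. Let
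\[
L_m\,\xi=\xi-\frac{\xi_{w_m}}{b_{mw_m}}\,b_m
\]
be the projection along $b_m$ onto the vectors whose source component is zero. The source entry of $b_m$ is larger in absolute value than the sum of the absolute values of its other entries. Hence $\|L_m\xi\|_1\le\|\xi\|_1$.

The \emph{ideal} vector $\hat v$ starts equal to $v$ and is replaced by $L_m\hat v$ whenever the trial does $\Drain(m)$. Call a $\Drain$ \emph{regular} if it ends with its source equal to zero. We claim that, for some constant $E$,
\begin{equation}\label{eq:error}
\|v-\hat v\|_1\le Er^2\quad\text{after any initial sequence of regular $\Drain$s.}
\end{equation}
Indeed, $|x-x^*|=O(r)$ throughout the trial, and the functions $a_{mw}$ have Lipschitz constant $O(1)$. Together with~\eqref{eq:leak}, this gives $v'=b_m+O(r)$ in mode $m$. A $\Drain(m)$ of duration $\tau$ therefore produces $v^+=v+\tau b_m+\xi$ with $\|\xi\|_1=O(r\tau)$. If it is regular, then
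\[
v^+=L_mv^+=L_mv+L_m\xi .
\]
So the error grows by at most $O(r\tau)$. The durations sum to $O(r)$, which proves~\eqref{eq:error}.

The operation $S$ is regular because of its sign test. Every $\Drain$ of a fuse mode is regular because its source is positive: it is $r+O(\delta r)$ for the initial ones and is tested for the later ones. Regularity of the operations $T_i$ and $T_0^*$ is proved in Section~\ref{sec:fuse}.

\subsection{Counters}

Let $\gamma_i=-b_{T_i,y_{i+1}}/b_{T_i,y_i}$ be the gain of $T_i$, with indices modulo $4$, and write the gain of $T_0^*$ as $\alpha\gamma_0$. Then $\gamma_i=1/2+O(\delta)$ and $\alpha=1/16+O(\delta)$. These numbers are fixed during the trial.

Fuse modes do not affect the ideal ring or comparator. Each shift starts and ends with $\hat y_0=0$ and acts by
\begin{equation}\label{eq:shift}
(\hat y_1,\hat y_2,\hat y_3)\longmapsto(\alpha^\mu\gamma_0\gamma_3\,\hat y_3,\ \gamma_1\hat y_1,\ \gamma_2\hat y_2),
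\end{equation}
where $\mu=1$ if it is marked and $\mu=0$ otherwise. With $\Gamma=\gamma_0\gamma_1\gamma_2\gamma_3$, the revolution $R_{\mu_1\mu_2\mu_3}$ therefore acts by
\[
(\hat y_1,\hat y_2,\hat y_3)\longmapsto\Gamma\cdot(\alpha^{\mu_3}\hat y_1,\ \alpha^{\mu_2}\hat y_2,\ \alpha^{\mu_1}\hat y_3).
\]
Let $\kappa_1,\kappa_2=1+O(\delta)$ be the initial values of $\hat y_1/\hat y_2$ and $\hat y_2/\hat y_3$. Between revolutions we have exactly
\[
\hat y_1/\hat y_2=\kappa_1\alpha^{n_1},\qquad \hat y_2/\hat y_3=\kappa_2\alpha^{n_2}
\]
for integers $n_1,n_2$, initially zero. A revolution adds $\mu_3-\mu_2$ to $n_1$ and $\mu_2-\mu_1$ to $n_2$. So our increments and decrements act on $(n_1,n_2)$ as intended, and tests leave it unchanged.

In terms of the values at the start of a shift, the ideal comparator after its operation $T_1$ is
\[
\hat s=\bigl(\tfrac1{16}+O(\delta)\bigr)\hat y_2-\bigl(\tfrac14+O(\delta)\bigr)\hat y_1 .
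\]
In $R_{000}$, the ratio $\hat y_1/\hat y_2$ equals $\kappa_1\alpha^{n_1}$ at the start of the first shift. By~\eqref{eq:shift}, it equals $(\gamma_2/\gamma_1)\kappa_2\alpha^{n_2}$ at the start of the third. Hence, when a test is read,
\begin{equation}\label{eq:test}
\hat s\le-\hat y_1/8\ \text{ if the counter is zero},\qquad \hat s\ge\hat y_1/8\ \text{ if it is positive.}
\end{equation}

\subsection{The Fuse}\label{sec:fuse}

Number the shifts $i=0,1,\dots$. Every factor in~\eqref{eq:shift} is at least $2^{-7}$. So, at the start of shift $i$,
\begin{equation}\label{eq:lower}
\hat y_1,\hat y_2,\hat y_3\ \ge\ \ell_i:=\lambda r\,2^{-7i-1}.
\end{equation}
Call shift $i$ \emph{accurate} if $\ell_i\ge16Er^2$. Consider an initial sequence of accurate shifts. In shift $i$, each ring operation has ideal source at least $\ell_i/4$. Inductively, by~\eqref{eq:error}, its actual source is positive, so it is regular. By~\eqref{eq:error} and~\eqref{eq:test}, each test then gives the correct answer. We show next that every shift that begins is accurate.

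After the initial fuse moves, $h_0\le kr$ and all other fuse registers are nonpositive, because leak rates are negative. By~\eqref{eq:leak}, every operation decreases every fuse register at rate at least $r/2$. A fuse move sets its source to zero, raises its target by at most $1/32+O(\delta)$ times the old source, and does not increase the other fuse registers. Consequently, on arrival at a node $q$, only $h_{\pi(q)}$ is positive. A shift includes five fuse moves, so this register is at most $kr\,2^{-24i}$ at the start of shift $i$.

Shift $0$ is accurate by~\eqref{eq:lambda}. Suppose that shifts $0,\dots,i$ are accurate and that shift $i+1$ begins. The first operation of shift $i$ had source at least $15\ell_i/16$, so it lasted at least $\ell_i/2$. The fuse was still positive afterwards. Thus $kr\,2^{-24i}>r\ell_i/4$, that is,
\begin{equation}\label{eq:budget}
2^{-17i}>\frac{\lambda r}{8k}.
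\end{equation}
In particular $2^{-7i}>\sqrt{\lambda r/(8k)}$, and so
\[
\frac{\ell_{i+1}}{r^2}\ >\ \frac{2^{-8}}{\sqrt{8k}}\sqrt{\frac{\lambda^3}{r}}\ \ge\ \frac{2^{-8}}{\sqrt{16k\delta^3}}\ \ge\ 16E
\]
for small $\delta$. Hence shift $i+1$ is accurate.

The trial therefore follows the computation of $M$ for as long as it runs, which proves part 3. By~\eqref{eq:budget} and~\eqref{eq:lambda} it begins $O(\log(1/r))$ shifts, which completes part 1.

For part 4, note that one step of $M$ takes at most two revolutions, and so at most $30$ fuse moves. The ideal value of the current fuse register is at least $r/2$ at the start node. Operations leave it unchanged, and each fuse move multiplies it by at least $2^{-6}$. During the first $N$ steps it is therefore at least $r\,2^{-180N-1}>Er^2$. By~\eqref{eq:error}, all fuse tests succeed, and the trial reaches a halting node. \qed

\section{Proof of Theorem~\ref{thm:nonzeno}}\label{app:nonzeno}

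\begin{proof}
Let $J=\{x:|x|<\delta^3/9\}$. The controller $C'_M$ makes a single attempt, at a scale determined by the initial state.
\begin{enumerate}
\item $\Zero(c)$.
\item For each of the eight registers $w\ne c$, do
\[
\run{(e_c-e_w)}{w>0};\quad \run{(e_c+e_w)}{-w>0}.
\]
\item If $c\le0$, rest forever. Otherwise calibrate, and rest forever if all probes of some leak gave the same answer.
\item Run one trial. If it ends without alarm, rest forever.
\end{enumerate}
Step 1 takes time $O(\delta^3)$ and leaves every register at most $\delta^3/9+O(\delta^4)$ in absolute value. So step 2 takes a time $\tau\le\delta^3$. Afterwards $|c-\tau|\le\delta\tau$. Every other register was set to zero during step 2 and has changed by at most $\delta\tau$ since. Thus either $\tau=c=0$, or the state has scale $r=c$.

By Lemma~\ref{lem:cal}, step 4 can only be entered in a calibrated state. By Lemma~\ref{lem:trial}, every execution reaches rest or alarm after finitely many instructions and time $O(\delta^3)$. It reaches alarm only if $M$ halts.

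Now suppose that $M$ halts after $N$ steps. For $0<\rho\le\delta^4$, let $U$ be the set of $x\in\Omega$ for which all components of $\Phi(x)$ lie in $(\rho,2\rho)$. By Lemma~\ref{lem:read}, $U$ is a nonempty open subset of $J$. From $U$, steps 1 and 2 lead to a scale $r\in[7\rho,17\rho]$, with all leak rates at most $3\rho$ in absolute value. This state is ready, so step 4 is entered. If $17E\rho<2^{-180N-1}$, the trial raises the alarm.
\end{proof}

\section{Proof of Theorem~\ref{thm:fixed}}\label{app:fixed}

We first enlarge the plant and the controller of Theorem~\ref{thm:main}, then encode the input, and finally make the controller simple. The nominal plant now depends on $M$, and so do $k$, $B$, $\delta$, and the hidden constants. We take $\eps_1=\delta^4$.

\subsection{The Enlarged System}

We make three changes.

\paragraph{Input.}
Add a coordinate $u$, without a sensor and constant in all core modes. Add a core mode $T_0^\circ$ with source $y_0$ and table entries $y_0'=-1$ and $y_1'=u$. Set $\Phi_u=a_{T_0^\circ,y_1}$. This is not a leak rate, so it is neither calibrated nor constrained by readiness. Prefix the graph of $M$ with an \emph{input revolution}, which is $R_{000}$ with $T_0^\circ$ in place of its last $T_0$. We count it as one step of $M$.

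\paragraph{Fuse Registers.}
Number the nodes of the graph, starting with $0$ for the start node. Give each node $q$ its own fuse register $h_q$, set $\pi(q)=q$, and include the modes $F_{il}$ for all $i\ne l$. As before, every pair of a core mode and a work register without a table entry is a leak and has its own coordinate.

\paragraph{Return Registers.}
For each occurrence $\nu$ of $\Probe$ in the calibration program, add a register $\rho_\nu$. It has a sensor and is constant in all core modes. It is not a work register, so it creates no further leaks or probes. Directly after $\Zero(d)$, calibration does $\Load(\rho_\nu,-1)$ for all $\nu$. Probe $\nu$ is preceded by $\Load(\rho_\nu,1)$, and both of its branches begin with $\Load(\rho_\nu,-1)$.

\medskip
Lemmas~\ref{lem:read} and~\ref{lem:cal} hold with the same proofs. During the $\Drain$ in probe $\nu$, we have $\rho_\nu=r+O(\delta r)$, and all other return registers equal $-r+O(\delta r)$. During a trial, which lasts $O(r)$, all return registers equal $-r+O(\delta r)$. In particular, they satisfy the bound $Br'$ after $\Halve$.

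\subsection{Encoding the Input}

For $m\in\{T_0,T_0^*,T_0^\circ\}$ let $G_m(x)=-a_{m,y_1}(x)/a_{m,y_0}(x)$, and put
\[
\alpha(x)=G_{T_0^*}(x)/G_{T_0}(x),\qquad \beta(x)=G_{T_0^\circ}(x)/G_{T_0}(x).
\]
On $\Omega$ these functions have Lipschitz constant $O(1)$. Moreover, $1/17\le\alpha\le1/15$ and $\beta=(2+O(\delta))\Phi_u$. Choose $j_0\ge2$ with $15^{-j_0}\le\delta^3$. For $j\ge j_0$ let $\lambda=2^{-5j}$, so that $\lambda\le\alpha^j/2$. Define $I_j(P)$ as the set of $x\in\Omega$ with
\[
0<c<\delta^3\lambda^3,\qquad |w|<Bc,\qquad |a_p|<Bc,\qquad |\beta-\alpha^j|<\delta\alpha^j
\]
for all registers $w$ and leaks $p$. All denominators have known signs, so these conditions can be written as polynomial inequalities of the required kind.

The set $I_j(P)$ is open. To see that it is nonempty, use part 3 of Lemma~\ref{lem:read} to choose a path on which $c=\delta^3\lambda^3/2$, the component $\Phi_u$ increases from $0$ to $\delta^3$, and all other components of $\Phi$ vanish. Along this path $\beta-\alpha^j$ changes from negative to positive, and a zero of it lies in $I_j(P)$.

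Every state in $I_j(P)$ is ready at a scale satisfying~\eqref{eq:lambda}, and has $|x|=O(\delta^3)$. We proceed through the rounds by induction, as in Section~\ref{sec:proof}. Up to the start of any trial, the state has moved by $O(\delta^3\lambda^3)$ in total. So $\beta$ has changed by $O(\delta^3\lambda^3)$, and $\alpha^j$ has changed by a factor $1+O(j\delta^3\lambda^3)$. Hence
\[
\beta(x^*)=(1+O(\delta))\,\alpha(x^*)^j\ge\lambda
\]
at the start $x^*$ of the trial, uniformly in $j$.

Compared with $R_{000}$, the input revolution multiplies the ideal value $\hat y_1$ by $\beta(x^*)$. It therefore produces the counters $(j,0)$, with a new constant $\kappa_1=1+O(\delta)$. This extra factor occurs once and is at least $\lambda$, so~\eqref{eq:lower} holds. The rest of Appendix~\ref{app:trial} is unchanged. Thus Lemma~\ref{lem:trial} holds for $M$ on input $j$, and the induction continues. The execution escapes if $M$ halts on $j$ and is quiet otherwise.

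\subsection{Making the Controller Simple}

Give each instruction that uses an auxiliary mode its own copy of that mode. The copies may be perturbed independently, because we used auxiliary modes only through part 2 of Lemma~\ref{lem:read}. Use a single alarm instruction.

For each core mode $m$, merge all occurrences of $\Drain(m)$ into one instruction. Follow it by sign tests that recover where the original controller would have continued:
\begin{enumerate}
\item If some $\rho_\nu>0$, continue with the test of probe $\nu$. Otherwise a trial is in progress, and one of the next three cases applies.
\item If no fuse register is positive, end the trial and go to $\Halve$.
\item If at least two fuse registers are positive, the initial fuse moves are unfinished. Go to $\Drain(F_{i0})$ for the least $i\ne0$ with $h_i>0$.
\item Otherwise exactly one fuse register $h_q$ is positive. If $m$ is a fuse mode, the trial has arrived at $q$: raise the alarm if $q$ is halting, and go to its operation if not. If $m$ is not a fuse mode, the operation of $q$ has just finished: determine the successor $q'$, using the sign of $s$ if needed, and go to $\Drain(F_{qq'})$.
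\end{enumerate}
The first case is correct by our estimates for the return registers. During the initial fuse moves, the positive fuse registers are $h_0$ and those not yet drained. Afterwards only the register of the current node can be positive, as shown in Section~\ref{sec:fuse}. So the other cases are correct too. The merged controller is simple, and from $I_j(P)$ it produces the same trajectories as the original one. This proves Theorem~\ref{thm:fixed}. \qed

\end{document}
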